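\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The local volume formula for graded linear series}
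\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Monge--Amp\`ere formula for the volume of a graded linear series is the integral of a pointwise statement. For an arbitrary series on a compact complex manifold, with a smooth metric and volume form, the Bergman measures pushed forward by the Kodaira map converge almost everywhere and in total variation to the equilibrium measure, whose density we compute. For a birational series the Bergman function has a full asymptotic expansion on an open set which carries the whole volume. This holds although the equilibrium metric can be discontinuous on a Zariski dense set, which answers a question of Hisamoto in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $n$ and $L$ a holomorphic line bundle on it. We consider a \emph{graded linear series}, that is, a graded subalgebra $W=\bigoplus_k W_k$ of $\bigoplus_k H^0(X,L^k)$. Quotients of elements of equal degree form a field $K$, whose transcendence degree $\kappa$ is the \emph{Iitaka dimension} of $W$. We leave aside the trivial case $\kappa=0$. After replacing $L$ by a power we may assume that $W_k\neq0$ for all large $k$.

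\begin{dfn}
Let $e^{-\varphi}$ be a smooth metric on $L$ and $dV$ a smooth volume form on $X$. The \emph{volume}, the \emph{equilibrium weight} and the \emph{Bergman functions} of $W$ are
\begin{gather*}
\vol(W):=\limsup_{k\to\infty}\frac{\dim W_k}{k^\kappa/\kappa!},\\
P_W\varphi:=\Big(\sup\Big\{\frac1k\log\abs{\sigma}^2\ \Big|\ k\geq1,\ \sigma\in W_k,\ \abs{\sigma}^2\leq e^{k\varphi}\text{ on }X\Big\}\Big)^*,\\
B_k:=\sum_i\abs{\sigma_i}^2e^{-k\varphi}.
\end{gather*}
Here $^*$ is upper semicontinuous regularization, and $(\sigma_i)$ is an orthonormal basis of $W_k$ for $\norm{\sigma}^2=\int_X\abs{\sigma}^2e^{-k\varphi}dV$.
\end{dfn}

For sufficiently divisible $m$, the Kodaira map $f\colon X\dashrightarrow Y\subset\mathbb{P}W_m^*$ onto its image identifies $K$ with $\C(Y)$. The series is \emph{birational} if $f$ is bimeromorphic. For birational series on projective manifolds, Hisamoto \cite[Theorem 1.3]{His13} proved that
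\begin{equation}\label{hisamoto}
\vol(W)=\int_X\MA(P_W\varphi),
\end{equation}
where $\MA$ is the non-pluripolar Monge--Amp\`ere measure. Finski \cite{Fin26} recently extended this formula to all series on projective manifolds; see \cite{CJ19} for an algebraic counterpart. He also proved that the measures $\kappa!\,k^{-\kappa}B_k\,dV$ converge \emph{weakly} after being pushed forward to $Y$.

Since $\int_XB_k\,dV=\dim W_k$, the local form of \eqref{hisamoto} should be a statement about $B_k$ at individual points. Such statements are known for complete series \cite{Ber09}, for restricted series \cite{His12}, and for series defined by multiplier ideals of sufficiently regular singularities \cite{RWN17}. In these cases they rest on the $C^{1,1}$ regularity of the equilibrium weight. For general multiplier ideals, weak convergence is proved in \cite{DX24}. Our aim is to prove the local statement for every $W$.

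Fix a meromorphic section $\tau$ of $L$ which is a quotient of two elements of $W$ of consecutive degrees. Over a suitable Zariski open set $Y^\circ\subset Y$, the map $f$ restricts to a submersion $X^\circ\to Y^\circ$ with fibers $X_y$, and we can define functions $\psi$ and $P$ on $Y^\circ$ by
\[
\psi(y):=\min_{X_y}\,(\varphi-\log\abs{\tau}^2),\qquad f^*P=P_W\varphi-\log\abs{\tau}^2
\]
(see Section \ref{sec:base}). The function $P\leq\psi$ is plurisubharmonic (psh) and locally bounded. The function $\psi$ is semiconcave, so it has a second order Taylor expansion at almost every point. Throughout, $dd^c\psi$ means the form defined almost everywhere by this expansion. Put $D:=\{P=\psi\}$.

\begin{thm}\label{main}
Let $W$ be any graded linear series as above. Then:
\begin{enumerate}
\item $(dd^cP)^\kappa=\one_D\,(dd^c\psi)^\kappa$ as measures on $Y^\circ$.
\item We have
\[
\frac{\kappa!}{k^\kappa}\,f_*(B_k\,dV)\longrightarrow\one_D\,(dd^c\psi)^\kappa
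\]
in total variation, and the densities converge almost everywhere.
\item $\displaystyle\vol(W)=\int_{Y^\circ}(dd^cP)^\kappa=\int_D(dd^c\psi)^\kappa$.
\end{enumerate}
\end{thm}

The first equality in (3) is \eqref{hisamoto} when $W$ is birational. If $\omega$ is a K\"ahler form on $X$, integration along the fibers turns it into Finski's formula
\[
\vol(W)\int_{X_y}\omega^{n-\kappa}=\int_{X^\circ}(dd^cP_W\varphi)^\kappa\wedge\omega^{n-\kappa}.
\]
The main new assertion is (2). It uses the smoothness of $\varphi$ and $dV$, whereas the weak convergence in \cite{Fin26} holds for continuous metrics and Bernstein--Markov measures.

On each fiber, $B_k$ is a constant multiple of the explicit function $\abs{\tau}^{2k}e^{-k\varphi}$. Thus (2) also determines the asymptotics of $B_k\,dV$ on $X$. When $\kappa<n$ these measures need not converge even weakly (Example \ref{nolimit}), so the push-forward cannot be omitted. When $\kappa=n$ it can. For general Bernstein--Markov measures, failure of weak convergence on $X$ was observed in \cite{Fin26}.

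\begin{cor}\label{finite}
Suppose that $\kappa=n$. Let $D_X:=\{x\in X^\circ\mid P_W\varphi(x)=\varphi(x)\}$ and $\nu:=dV/f^*dV_Y$, where $dV_Y$ is any smooth volume form on $Y^\circ$. For $x\in D_X$ put $D_x:=D_X\cap f^{-1}(f(x))$ and $\alpha(x):=\nu(x)/\sum_{x'\in D_x}\nu(x')$. Then
\[
\frac{n!}{k^n}B_k\,dV\longrightarrow\alpha\,\one_{D_X}(dd^c\varphi)^n
\]
almost everywhere and in total variation on $X$. Moreover,
\[
\vol(W)=\int_{D_X}\frac{(dd^c\varphi)^n(x)}{\#D_x}.
\]
\end{cor}

Under the hypothesis of Hisamoto's theorem we obtain asymptotics to all orders.

\begin{thm}\label{expansion}
If $W$ is birational, there is an open set $\Omega\subset X$ such that:
\begin{enumerate}
\item $P_W\varphi=\varphi$ and $dd^c\varphi>0$ on $\Omega$, and $\MA(P_W\varphi)=\one_\Omega(dd^c\varphi)^n$. In particular $\vol(W)=\int_\Omega(dd^c\varphi)^n$.
\item Locally uniformly on $\Omega$ there is an asymptotic expansion
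\[
B_k\sim a_0k^n+a_1k^{n-1}+a_2k^{n-2}+\cdots,\qquad a_0\,dV=(dd^c\varphi)^n/n!.
\]
The $a_i$ are the Tian--Catlin--Zelditch coefficients of $(\varphi,dV)$ and do not depend on $W$.
\item $k^{-n}B_k\to0$ almost everywhere and in $L^1$ on $X\setminus\Omega$.
\end{enumerate}
\end{thm}

For complete series, the expansion in the interior of the contact set is due to Berman \cite{Ber09}. The proofs in \cite{Ber09,His12} led Hisamoto to ask the following.

\begin{question}[{\cite[Question 1.4]{His13}}]\label{question}
If $X$ is projective and $W$ is birational, is $P_W\varphi$ of class $C^{1,1}$ on a non-empty Zariski open set?
\end{question}

He proved continuity on such a set when $W$ is finitely generated and $\operatorname{Proj}W$ is normal \cite[Theorem 1.5]{His13}. In general even continuity fails, so the results above cannot be reached by this route.

\begin{thm}\label{regularity}
Let $X$ be projective and $L$ big.
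\begin{enumerate}
\item If $n\geq2$, there is a birational series $W$ of $L$ such that, for every smooth $\varphi$, the points of discontinuity of $P_W\varphi$ are Zariski dense in $X$.
\item Question \ref{question} has a positive answer if $W$ is finitely generated, or if $n=1$.
\end{enumerate}
\end{thm}

Part (2) is a short deduction from Theorem \ref{main} and known regularity theorems (compare \cite{RWN17}). We include it to show where the obstruction lies.

In place of the regularity of $P_W\varphi$ we use that of envelopes on ample models of $K$. Their contact sets exhaust the volume, by the Fujita approximation theorem of Kaveh--Khovanskii \cite{KK12} and Lazarsfeld--Musta\c{t}\u{a} \cite{LM09}. For non-birational series there is a second difficulty. The $L^2$ norm on $Y$ involves Laplace integrals along the fibers, with a smooth phase which may be arbitrarily degenerate. We prove that at almost every point they are asymptotically constant on the relevant scale, by combining Yomdin's method of polynomial approximation \cite{YC04} with o-minimality.

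Sections \ref{sec:MA} and \ref{sec:base} contain the analytic and algebraic preparations, and Section \ref{sec:laplace} treats the Laplace integrals. Theorem \ref{main} and its corollary are proved in Section \ref{sec:proof}, Theorem \ref{expansion} in Section \ref{sec:exp}, and Theorem \ref{regularity} in Section \ref{sec:reg}.

\section{Monge--Amp\`ere operator and semiconcave obstacles}\label{sec:MA}

We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and $d\lambda$ for Lebesgue measure. Positive constants $c,C$ may change from line to line.

From Bedford--Taylor theory \cite{GZ17} we use the following facts. The Monge--Amp\`ere measure of a locally bounded psh function does not charge pluripolar sets. It is weakly continuous along monotone sequences which converge almost everywhere to such a function. The measure of the envelope of a continuous obstacle vanishes off the contact set.

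We also use Richberg's smoothing theorem, regularized maxima, and H\"ormander's estimate \cite{Dem}. The last is needed in the following form. Let $w$ be a smooth positively curved weight of a line bundle $A$ on a compact manifold, and let $w_j$ be smooth weights of $A^j$ with $dd^cw_j\geq\frac j2dd^cw$. Then for large $j$, every $\bar\partial$-closed $A^j$-valued $(0,1)$-form $\beta$ equals $\bar\partial v$ with $\norm{v}_{w_j}\leq C\norm{\beta}_{w_j}$. Finally, for any smooth weight $w$ in dimension $\kappa$, local holomorphic sections satisfy
\begin{equation}\label{mean}
\abs{s(x)}^2e^{-jw(x)}\leq Cj^\kappa\int_{B(x,j^{-1/2})}\abs{s}^2e^{-jw}\,d\lambda.
\end{equation}

A function is \emph{semiconcave} if in local coordinates it is the sum of a concave and a smooth function. Semiconcave functions, and functions in $W^{2,p}_{\rm loc}$ for large $p$, have second order Taylor expansions almost everywhere, by the theorems of Alexandrov and Calder\'on--Zygmund. Two such expansions agree at any density point of the set where the two functions agree.

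The next lemma is a variant, for semiconcave obstacles, of one half of a theorem of Di Nezza--Trapani \cite{DT21}.

\begin{lem}\label{density}
Let $\psi$ be semiconcave on an open subset of $\C^\kappa$, and let $u\leq\psi$ be psh and locally bounded. Then $dd^c\psi\geq0$ almost everywhere on $\{u=\psi\}$, and $(dd^cu)^\kappa\geq\one_{\{u=\psi\}}(dd^c\psi)^\kappa$.
\end{lem}

\begin{proof}
Let $0$ be a density point of $\{u=\psi\}$ at which $\psi=l+Q+o(\abs z^2)$, with $l$ affine and $Q$ a real quadratic form. The psh functions $u_r(z):=r^{-2}(u-l)(rz)$ satisfy $u_r\leq Q+o(1)$ locally uniformly as $r\to0$, and they tend to $Q$ locally in measure. By compactness of psh functions, $u_r\to Q$ in $L^1_{\rm loc}$. For standard mollifiers $\rho_r$ we get
\[
dd^c(u*\rho_r)(0)=dd^c(u_r*\rho_1)(0)\to dd^cQ.
\]
Thus the semipositive forms $dd^c(u*\rho_r)$ tend to $dd^c\psi$ almost everywhere on $\{u=\psi\}$. Since $u*\rho_r$ decreases to $u$, the Bedford--Taylor theorem and Fatou's lemma give the inequality.
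\end{proof}

The following is Berman's Laplacian estimate \cite{Ber19}; see also \cite{DR16}. We recall the argument to check that an upper bound on the Hessian of the obstacle suffices.

\begin{lem}\label{envelope}
Let $(Z,\omega)$ be a compact K\"ahler manifold of dimension $\kappa$, let $h$ be semiconcave on $Z$, and let $v$ be the supremum of the $\omega$-psh functions below $h$. Then $v$ is continuous and $\omega$-psh. It has the same second order expansion as $h$ at almost every point of $\{v=h\}$, and
\[
\int_Z\omega^\kappa=\int_{\{v=h\}}(\omega+dd^ch)^\kappa.
\]
\end{lem}

\begin{proof}
Suppose first that $h$ is smooth and $dd^ch\leq C_0\omega$. By \cite[Theorem 1.1]{Ber19}, the smooth $\omega$-psh solutions of $(\omega+dd^cv_\beta)^\kappa=e^{\beta(v_\beta-h)}\omega^\kappa$ converge uniformly to $v$ as $\beta\to\infty$. Put $\omega'=\omega+dd^cv_\beta$ and $\Theta=\tr_\omega\omega'$. The Aubin--Yau--Siu inequality gives a constant $B>0$, depending only on $\omega$, with
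\[
\tr_{\omega'}dd^c\log\Theta\geq\beta\,\frac{\tr_\omega dd^c(v_\beta-h)}{\Theta}-B\tr_{\omega'}\omega.
\]
At a maximum of $\log\Theta-Bv_\beta$ we obtain $0\geq\beta(1-\kappa(1+C_0)/\Theta)-B\kappa$. So $\Theta\leq2\kappa(1+C_0)$ at that point if $\beta\geq2B\kappa$. Let $\beta\to\infty$ and use $\min h\leq v\leq\max h$. This yields
\[
0\leq\omega+dd^cv\leq2\kappa(1+C_0)e^{B(\max h-\min h)}\omega.
\]

By Richberg's theorem, a semiconcave $h$ is a uniform limit of smooth functions with a common constant $C_0$. Their envelopes converge uniformly to $v$. So $v$ is continuous and $dd^cv$ is bounded in this case too. Hence $v\in W^{2,p}$ for all $p<\infty$, and its Monge--Amp\`ere measure is computed pointwise. That measure has mass $\int_Z\omega^\kappa$ and is carried by $\{v=h\}$, where the two expansions agree almost everywhere.
\end{proof}

\section{The volume and the base of a graded linear series}\label{sec:base}

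\subsection*{Descent to the base}
The field $K$ is finitely generated, being a subfield of the field of meromorphic functions on $X$. Choose $m_0$ such that quotients of elements of $W_{m_0}$ generate $K$, and let $f\colon X\dashrightarrow Y$ be given by $W_{m_0}$. Put
\[
V_k:=\{g\in K\mid\tau^kf^*g\in W_k\}.
\]
Then $W_k=\tau^kf^*V_k$ and $V_kV_l\subset V_{k+l}$.

Let $\pi\colon X'\to X$ resolve the base ideal of $W_{m_0}$, and be an isomorphism off the base locus. Let $F$ be the fixed divisor and $f'\colon X'\to Y$ the induced morphism. Fix $0\neq s=\tau^{m_0}f^*g_0\in W_{m_0}$. We choose a non-empty Zariski open subset $Y^\circ$ of the smooth locus of $Y$ such that
\begin{itemize}
\item $f'$ is a submersion over $Y^\circ$, and $F$ contains no component of a fiber over $Y^\circ$;
\item $g_0$ is a unit on $Y^\circ$, and $Y^\circ$ misses the hyperplane defined by $s$.
\end{itemize}
We regard $X^\circ:=f'^{-1}(Y^\circ)\setminus F$ as an open subset of $X$. Over $Y^\circ$ we have $m_0\Div\pi^*\tau=\Div\pi^*s=F$. Therefore
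\[
\phi:=\varphi-\log\abs{\tau}^2
\]
is a smooth function on $X^\circ$, and $e^{-\phi}$ extends continuously by zero to $f'^{-1}(Y^\circ)$.

It follows that $\psi(y)=\min_{X_y}\phi$ is attained and is continuous. Moreover, the set $\{\phi-f^*\psi\leq C\}$ is proper over $Y^\circ$ for every $C$. Restrict $\phi$ to local sections of $f$ through the minimum points. This gives smooth functions touching $\psi$ from above at every point, with locally uniform $C^2$ bounds. Hence $\psi$ is semiconcave.

Each $g\in V_k$ is holomorphic on $Y^\circ$, and
\[
\sup_{Y^\circ}\abs g^2e^{-k\psi}=\sup_X\abs{\tau^kf^*g}^2e^{-k\varphi}<\infty.
\]
Put
\[
\psi_k:=\frac1k\log\sup\{\abs g^2\mid g\in V_k,\ \abs g^2\leq e^{k\psi}\},\qquad P:=\big(\sup_k\psi_k\big)^*.
\]
Then $P\leq\psi$ is psh, and it is locally bounded because $g_0$ is a unit. Since $f$ is open on $X^\circ$, we have $P_W\varphi=f^*P+\log\abs\tau^2$ there.

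Fix a smooth volume form $dV_Y$ on $Y^\circ$. Disintegrate $dV$ into measures $\nu_y$ on the fibers, and set
\[
I_k(y):=\int_{X_y}e^{-k(\phi-\psi(y))}\,d\nu_y.
\]
The function $I_0$ is smooth, and $\int I_0\,dV_Y=\int_XdV$. Near a minimum point on a fiber, $\phi-\psi(y)$ grows at most quadratically. So, locally uniformly in $y$,
\begin{equation}\label{Ibounds}
c\,k^{-(n-\kappa)}\leq I_k\leq I_0.
\end{equation}
The $L^2$ norm of $\tau^kf^*g$ is given by $\norm g_k^2:=\int_{Y^\circ}\abs g^2e^{-k\psi}I_k\,dV_Y$. We have $f_*(B_k\,dV)=b_k\,dV_Y$, where
\begin{equation}\label{bk}
b_k(y)=I_k(y)\sup_{0\neq g\in V_k}\frac{\abs{g(y)}^2e^{-k\psi(y)}}{\norm g_k^2},\qquad
B_k=e^{-k(\phi-f^*\psi)}f^*\Big(\frac{b_k}{I_k}\Big).
\end{equation}
By \eqref{mean} on $X$, we have $\abs g^2\leq Ck^n\norm g_k^2\,e^{k\psi}$ for $g\in V_k$. The definition of $P$ then gives
\begin{equation}\label{decay}
b_k\leq Ck^nI_0\,e^{-k(\psi-P)}.
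\end{equation}

\subsection*{Approximation by ample divisors}
Let $A$ be a $\mathbb{Q}$-divisor on a smooth projective model of $K$. When $jA$ is integral we put $H^0(jA):=\{g\in K\mid\Div g+jA\geq0\}$. A smooth (or continuous, or bounded) \emph{weight} of $A$ is a function $w$ off the support of $A$ such that $w+\log\abs a^2$ is smooth (or continuous, or bounded) for each local $\mathbb{Q}$-equation $a$ of $A$.

The algebra $V=\bigoplus V_k$ is a birational graded linear series on any such model $\hat Y$ (compare \cite{CI17}). Indeed, modify $X$ so that it maps holomorphically onto $\hat Y$. For each prime divisor $E\subset\hat Y$ choose a component $E'$ of its preimage which dominates $E$. Every $g\in V_k$ satisfies
\[
\ord_Eg\geq-k\,\ord_{E'}\tau/\ord_{E'}f^*E,
\]
and the right side vanishes for all but finitely many $E$. Hence $V_k\subset H^0(kH)$ for a fixed divisor $H$.

For $m$ divisible by $m_0$, let $M_m:=-\min_{0\neq g\in V_m}\Div g$ on a smooth model which resolves the map defined by $V_m$. This divisor is big and is globally generated by $V_m$. A basis $(g_i)$ of $V_m$ gives it the smooth weight $\ell_m:=\log\sum\abs{g_i}^2$. Fujita approximation for birational series takes the following form.

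\begin{thm}[{\cite{KK12,LM09,Jow10}; see \cite[Proposition 3.7]{His13}}]\label{fujita}
We have $\vol(W)=\lim m^{-\kappa}M_m^\kappa$ as $m$ becomes sufficiently divisible.
\end{thm}

By equivalence of norms on $V_m$, the difference $m\psi_m-\ell_m$ is bounded. So $m\psi_m$ is a bounded psh weight of $M_m$, and $\int_{Y^\circ}(dd^c\psi_m)^\kappa=m^{-\kappa}M_m^\kappa$. The sequence $\psi_{j!}$ increases to $P$ almost everywhere. As in \cite[Section 4]{His13}, weak convergence on $Y^\circ$ now gives
\begin{equation}\label{massupper}
\int_{Y^\circ}(dd^cP)^\kappa\leq\vol(W).
\end{equation}

\begin{prop}\label{ample}
For every $\varepsilon>0$ there is an ample $\mathbb{Q}$-divisor $A$ on a smooth projective model $Z$ of $K$, with a smooth positively curved weight $\ell$, such that:
\begin{enumerate}
\item $A^\kappa>\vol(W)-\varepsilon$.
\item There is a Zariski open set $Y^A$, common to $Z$ and $Y^\circ$ and disjoint from the support of $A$, such that $\psi-\ell\to+\infty$ at $Z\setminus Y^A$.
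\item There is an integer $N\geq1$ with $NA$ integral, and for each residue $i$ modulo $N$ there are $k_i\equiv i$ and $0\neq c_i\in V_{k_i}$, such that $c_iH^0(jNA)\subset V_{k_i+jN}$ for all $j\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $m$ with $m^{-\kappa}M_m^\kappa>\vol(W)-\varepsilon$, and let $Z$ be the model carrying $M:=M_m$. By Kodaira's lemma, $M-E$ is ample for some effective $\mathbb{Q}$-divisor $E$. We enlarge $E$ slightly, so that $Y^A:=Z\setminus\operatorname{Supp}E$ is identified with an open subset of $Y^\circ$ and misses the support of $M$. For small rational $\delta>0$ the divisor $A:=(M-\delta E)/m$ is ample and satisfies (1).

A smooth weight $\ell_E$ of $E$ tends to $+\infty$ along $E$. Since $\ell=(\ell_m-\delta\ell_E)/m+O(1)$ and $\ell_m\leq m\psi+C$, we get (2).

The ring $\bigoplus_jH^0(jM)$ is a finite module over its subalgebra generated by $V_m$, and the two have the same field of fractions. Hence some homogeneous $c\neq0$ in this subalgebra multiplies the whole ring into it. Take $N$ divisible by $m$ with $NA$ integral, so that $H^0(jNA)\subset H^0(\frac{jN}{m}M)$. Multiplying $c$ by non-zero elements of $V$ of suitable degrees gives the $c_i$.
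\end{proof}

\section{Laplace integrals along the fibers}\label{sec:laplace}

The bounds \eqref{Ibounds} are too far apart to identify the limit of $k^{-\kappa}b_k$. The following statement is what we need.

\begin{prop}\label{laplace}
For almost every $y_0\in Y^\circ$, the quotient $I_k(y)/I_k(y_0)$ tends to $1$ as $k\to\infty$, uniformly for $\operatorname{dist}(y,y_0)\leq k^{-1/4}$.
\end{prop}

The word \emph{definable} refers to the structure $\mathbb{R}_{\rm an,exp}$, which is o-minimal \cite{DMM94}. We use two facts. First, the volume of a member of a semialgebraic family of bounded sets is a definable function of the parameters. Indeed, by Comte--Lion--Rolin \cite{CLR00} it is a polynomial in globally subanalytic functions and their logarithms. Second, the members of a definable family of functions of one variable are piecewise monotone, with a uniformly bounded number of pieces \cite{vdD98}.

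\begin{lem}\label{osc}
Consider a definable family of real functions $G$, each defined on a cube $R\subset[0,1]^p$ with sides parallel to the axes. There is a constant $C$ such that every bounded member of the family satisfies, for all $r>0$,
\[
\int_R\ \sup_{y'\in R,\ \abs{y'-y}_\infty\leq r}\abs{G(y')-G(y)}\,dy\leq Cr\sup\abs G.
\]
\end{lem}

\begin{proof}
Put $G_0=G$ and $G_j(y)=\sup\{G_{j-1}(y+te_j)\mid\abs t\leq r,\ y+te_j\in R\}$. With $r$ as an additional parameter, these functions again form definable families. So the variation of $G_{j-1}$ on each segment parallel to $e_j$ is at most $C\sup\abs G$. The difference $G_j(y)-G_{j-1}(y)$ is bounded by the variation on the part of the segment within distance $r$ of $y$. Fubini's theorem gives $\int_R(G_j-G_{j-1})\leq2Cr\sup\abs G$. Sum over $j\leq p$, and apply the same argument to $-G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{laplace}]
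Put $d=2(n-\kappa)$. If $d=0$, a cube in $\mathbb{R}^d$ is a point of volume one.

\emph{Step 1: charts.} The statement is local on $Y^\circ$, and $\{\phi-f^*\psi\leq1\}$ is proper over $Y^\circ$. So we may work over a small closed coordinate cube $R_0$, and cover this set by finitely many charts $R_0\times Q_\alpha\subset X^\circ$ in which $f$ is the first projection. Here the $Q_\alpha\subset\mathbb{R}^d$ are closed cubes. We rescale all these cubes to have side one. A partition of unity gives smooth functions $\rho_\alpha\geq0$ with
\begin{equation}\label{charts}
I_k(y)=\sum_\alpha\int_{Q_\alpha}e^{-k(\phi-\psi(y))}\rho_\alpha\,dt+O(e^{-k}).
\end{equation}
Moreover $\psi(y)=\min_\alpha\min_{Q_\alpha}\phi(y,\cdot)$. Since $\nu_y$ has positive density in each chart,
\begin{equation}\label{unweighted}
\int_{Q_\alpha}e^{-k(\phi-\psi(y))}\,dt\leq CI_k(y).
\end{equation}

\emph{Step 2: polynomial approximation.} Let $\varepsilon:=1/(10(2\kappa+2d+3))$. Let $T$ be a large power of $2$, and consider all $k$ with $T\leq k<2T$. Divide $R_0$ into cubes $R$, and all the $Q_\alpha$ into cubes $Q$, of side $1/\lceil T^\varepsilon\rceil$. Let $\phi_{R,Q}$ be the Taylor polynomial of $\phi$ of degree $\lceil2/\varepsilon\rceil$ at the center of $R\times Q$. Let $\rho_{R,Q}$ be the value of the relevant $\rho_\alpha$ at that center. For $y\in R$ put
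\[
\psi_{R,Q}(y):=\min_Q\phi_{R,Q}(y,\cdot),\qquad\psi_R:=\min_Q\psi_{R,Q}.
\]
On $R\times Q$ we have $\phi_{R,Q}-\psi_R\geq0$ and $\phi_{R,Q}-\psi_R=\phi-\psi+O(T^{-2})$.

Let $s_i:=iT^{-1-\varepsilon}$ for $0\leq i\leq i_0:=\lceil T^{2\varepsilon}\rceil$. Put $w_{k,i}:=e^{-ks_i}-e^{-ks_{i+1}}$ for $i<i_0$, and $w_{k,i_0}:=e^{-ks_{i_0}}$. These numbers are positive with sum one, and uniformly for $a\geq0$,
\[
e^{-ka}=(1+O(T^{-\varepsilon}))\sum_iw_{k,i}\one_{\{a\leq s_i\}}+O(e^{-T^\varepsilon}).
\]
For each pair $Q,Q'$ of small cubes define, on $R$,
\[
G_{R,Q,Q',i}(y):=\log\Big(T^{-d-1}+\vol\{t\in Q\mid\phi_{R,Q}(y,t)\leq\psi_{R,Q'}(y)+s_i\}\Big).
\]
Taking the minimum over $Q'$ replaces $\psi_{R,Q'}$ by $\psi_R$. Substituting in \eqref{charts}, we obtain for $y\in R$
\begin{equation}\label{discrete}
I_k(y)=(1+O(T^{-\varepsilon}))\sum_{Q,i}\rho_{R,Q}\,w_{k,i}\exp\Big(\min_{Q'}G_{R,Q,Q',i}(y)\Big).
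\end{equation}
Here the error made by freezing $\rho_\alpha$ is controlled by \eqref{unweighted}. The remaining additive errors are $O(T^{d\varepsilon-d-1})$, and they are absorbed because $I_k\geq cT^{-d/2}$ by \eqref{Ibounds}.

\emph{Step 3: the exceptional set.} The degree of the polynomials does not depend on $T$. Hence all the functions $G=G_{R,Q,Q',i}$, for all $T$, belong to one definable family. Its parameters are the coefficients of two polynomials, the three cubes, $s_i$ and $T^{-d-1}$. We have $\abs G\leq(d+1)\log T$. For a given $T$ there are $O(T^{(2\kappa+2d+2)\varepsilon})$ such functions.

Let $r=T^{-1/5}$. Call $y_0\in R$ \emph{bad for $T$} if it is within $r$ of $\partial R$, or if $\abs{G(y)-G(y_0)}>T^{-\varepsilon}$ for one of the functions $G$ on $R$ and some $y\in R$ with $\abs{y-y_0}_\infty\leq r$. By Lemma \ref{osc} and Chebyshev's inequality, the bad points have measure
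\[
O\big(rT^\varepsilon+rT^{(2\kappa+2d+3)\varepsilon}\log T\big)=O(T^{-1/10}\log T).
\]
This is summable over the powers of $2$, so almost every $y_0$ is bad for only finitely many $T$. If $y_0$ is not bad for $T$, then \eqref{discrete} gives $I_k(y)/I_k(y_0)=1+O(T^{-\varepsilon})$ for $\abs{y-y_0}_\infty\leq T^{-1/5}$ and $T\leq k<2T$. This proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $y_0$ be a point at which $\psi$ has a second order expansion. In suitable holomorphic coordinates centered at $y_0$ it reads
\begin{equation}\label{taylor}
\psi=2\re p(z)+\sum_i\lambda_i\abs{z_i}^2+o(\abs z^2),
\end{equation}
where $p$ is a holomorphic polynomial. Changing $dV_Y$ multiplies $I_k$ and $b_k$ by a smooth positive function independent of $k$. So when working at $y_0$ we may take $dV_Y=d\lambda$ near $y_0$. The density of $(dd^c\psi)^\kappa/\kappa!$ at $y_0$ is then $\pi^{-\kappa}\prod\lambda_i$.

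\subsection*{The upper bound}
By \eqref{decay}, $b_k\to0$ off $D$. On $D$ we use Berman's local Morse inequality \cite{Ber09}, which Proposition \ref{laplace} makes available here.

\begin{prop}\label{upper}
Almost everywhere on $D$, we have $\limsup\kappa!\,k^{-\kappa}b_k\,dV_Y\leq(dd^c\psi)^\kappa$.
\end{prop}

\begin{proof}
We may assume that Proposition \ref{laplace} and \eqref{taylor} hold at $y_0$. By Lemma \ref{density} we may assume that all $\lambda_i\geq0$. Fix $t>0$ and let $\Delta_k$ be the polydisc of radius $t/\sqrt k$. For $g\in V_k$, the mean value inequality gives
\begin{align*}
\abs{g(y_0)}^2e^{-k\psi(y_0)}\int_{\Delta_k}e^{-k\sum\lambda_i\abs{z_i}^2}d\lambda
&\leq\int_{\Delta_k}\abs{ge^{-kp}}^2e^{-k\sum\lambda_i\abs{z_i}^2}d\lambda\\
&\leq(1+o(1))\,I_k(y_0)^{-1}\norm g_k^2,
\end{align*}
with $o(1)$ independent of $g$. By \eqref{bk}, $\limsup k^{-\kappa}b_k(y_0)\leq(\int_{\Delta_1}e^{-\sum\lambda_i\abs{z_i}^2}d\lambda)^{-1}$. Now let $t\to\infty$.
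\end{proof}

\subsection*{The lower bound}
Fix data as in Proposition \ref{ample}, and let $\omega$ be the curvature form of $\ell$. For a constant $C_1$ put $h:=\min(\psi-\ell,C_1)$. This function equals $C_1$ near $Z\setminus Y^A$, so it is semiconcave on $Z$. Let $v$ be its envelope, as in Lemma \ref{envelope}.

On a fixed ball in $Y^A$ we have $v\leq\psi-\ell$. By compactness of normalized $\omega$-psh functions, $\sup_Zv$ is bounded above independently of $C_1$. Take $C_1$ larger than this bound. Then $u:=\ell+v$ is a continuous psh weight of $A$, we have $u\leq\psi$ on $Y^A$, and $\{v=h\}=\{u=\psi\}\subset Y^A$.

Let $G_A$ be the set of points of $Y^A$ at which $\psi$ has a second order expansion with $dd^c\psi>0$, the weight $u$ has the same expansion, and no $c_i$ vanishes. Lemma \ref{envelope} gives
\begin{equation}\label{GA}
\int_{G_A}(dd^c\psi)^\kappa=A^\kappa.
\end{equation}

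\begin{lem}\label{glue}
Let $U\Subset Y^A$ be a coordinate ball. Let $q$ be smooth and strictly psh near $\overline U$, with $q\leq\psi$ on $U$ and $q<u$ on $\partial U$. Then $A$ has a smooth positively curved weight $w$ such that $w\leq\psi$ on $Y^A$ and $w=q$ near $\{q=\psi\}\cap U$.
\end{lem}

\begin{proof}
Choose $C$ with $\ell-C\leq\psi-1$. For small $\delta>0$, the continuous weight $(1-\delta)u+\delta(\ell-C)$ has curvature at least $\delta\omega$, is at most $\psi-\delta$, and exceeds $q$ on $\partial U$. Richberg's theorem gives a smooth positively curved weight $u'\leq\psi-\delta/2$ which still exceeds $q$ on $\partial U$. Let $w$ be $u'$ outside $U$, and a regularized maximum of $q$ and $u'$ on $U$. If the regularization parameter is small, $w$ has the required properties.
\end{proof}

\begin{prop}\label{lower}
Almost everywhere on $G_A$, we have $\liminf\kappa!\,k^{-\kappa}b_k\,dV_Y\geq(dd^c\psi)^\kappa$.
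\end{prop}

\begin{proof}
Let $y_0\in G_A$ satisfy Proposition \ref{laplace}. Choose coordinates with all $\lambda_i=1$ in \eqref{taylor}. Since $u$ has the same expansion as $\psi$, Lemma \ref{glue} applies to $q:=2\re p+\abs z^2/2$ on a small ball. We obtain a weight $w\leq\psi$ with $w=q$ on some ball $\{\abs z<3r\}$. Let $\chi$ be a cut-off function supported in this ball and equal to one on $\{\abs z\leq2r\}$.

Write a large $k$ as $k_i+k'$ with $N\mid k'$. We have $\abs{e^{k'p}}^2e^{-k'w}=e^{-k'\abs z^2/2}$ on the support of $\chi$. So H\"ormander's estimate gives $g\in H^0(k'A)$ with $\norm{g-\chi e^{k'p}}_{k'w}=O(e^{-ck})$. Apply \eqref{mean} to $g-e^{k'p}$ at the points of $\{\abs z\leq r\}$, and to $g$ at all other points of $Z$. Since $w\leq\psi$, we get
\begin{equation}\label{peak}
\abs{g-\one_{\{\abs z\leq r\}}e^{k'p}}^2e^{-k'\psi}=O(e^{-ck})\quad\text{uniformly on }Y^A.
\end{equation}

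The function $c_ig$ belongs to $V_k$. Put $\gamma:=\abs{c_i}^2e^{-k_i\psi}$. This is bounded and continuous on $Y^\circ$, and $\gamma(y_0)>0$. We have
\[
\norm{c_ig}_k^2=\int\gamma\,\abs g^2e^{-k'\psi}I_k\,dV_Y.
\]
Outside $\{\abs z\leq k^{-1/4}\}$, \eqref{peak} and $w\leq\psi$ give $\abs g^2e^{-k'\psi}=O(e^{-c\sqrt k})$. This region therefore contributes $O(e^{-c\sqrt k})$, because $I_k\leq I_0$ and $I_0$ is integrable. On $\{\abs z\leq k^{-1/4}\}$ we use Proposition \ref{laplace}, together with \eqref{taylor}, \eqref{peak} and dominated convergence after the substitution $z\mapsto z/\sqrt k$. The errors are negligible by \eqref{Ibounds}, and we obtain
\[
\norm{c_ig}_k^2=(1+o(1))\,\gamma(y_0)\,I_k(y_0)\,(\pi/k)^\kappa.
\]
On the other hand, $\abs{c_ig}^2e^{-k\psi}=(1+o(1))\gamma(y_0)$ at $y_0$. By \eqref{bk}, $\liminf k^{-\kappa}b_k(y_0)\geq\pi^{-\kappa}$.
\end{proof}

\subsection*{Conclusion}
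Apply Proposition \ref{ample} with $\varepsilon=1/j$ for each $j\geq1$, and let $G$ be the union of the resulting sets $G_A$. By Proposition \ref{lower} and \eqref{decay}, almost every point of $G$ lies in $D$. Combining \eqref{GA}, Lemma \ref{density} and \eqref{massupper}, we find
\[
\vol(W)\leq\int_G(dd^c\psi)^\kappa\leq\int_D(dd^c\psi)^\kappa\leq\int_{Y^\circ}(dd^cP)^\kappa\leq\vol(W).
\]
This proves (3). The two middle inequalities come from inequalities between measures, so
\begin{equation}\label{measures}
(dd^cP)^\kappa=\one_D(dd^c\psi)^\kappa=\one_G(dd^c\psi)^\kappa,
\end{equation}
which proves (1).

Now Propositions \ref{upper} and \ref{lower}, with \eqref{decay} and \eqref{measures}, give the almost everywhere convergence in (2). The total masses $\kappa!\,k^{-\kappa}\dim W_k$ have upper limit $\vol(W)$, which is the mass of the limit. Convergence in total variation follows by Scheff\'e's lemma. \qed

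\begin{proof}[Proof of Corollary \ref{finite}]
Here $f$ is a local biholomorphism on $X^\circ$ with finite fibers. By \eqref{bk},
\[
B_k\,dV=\frac{\nu(x)e^{-k\phi(x)}}{\sum_{f(x')=f(x)}\nu(x')e^{-k\phi(x')}}\;f^*(b_k\,dV_Y).
\]
Since $f^*P\leq f^*\psi\leq\phi$, the set $D_X$ consists of the minimum points of $\phi$ on the fibers over $D$. So on $f^{-1}(D)$ the fraction tends to $\alpha\one_{D_X}$. At almost every point of $D_X$ the functions $f^*\psi$ and $\phi$ have the same second order expansion, and hence $f^*(dd^c\psi)^n=(dd^c\varphi)^n$. Theorem \ref{main} now gives the almost everywhere convergence.

Both $\alpha$ and $1/\#D_x$ have sum one on each $D_x$. Their integrals against $\one_{D_X}(dd^c\varphi)^n$ therefore both equal $\int_D(dd^c\psi)^n=\vol(W)$. Scheff\'e's lemma concludes the proof.
\end{proof}

\begin{exam}\label{nolimit}
Let $X=\mathbb{P}^1\times\mathbb{P}^1$, let $dV=dV_1\otimes dV_2$ be the product of the invariant probability measures, and let $W$ be the complete series of $\mathcal{O}(1,0)$. Take $\varphi=\varphi_{\rm FS}+a$, with $a$ a smooth function on the second factor. Then
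\[
B_k\,dV=(k+1)\,dV_1\otimes\Gamma_k(a),\qquad\Gamma_k(a):=e^{-ka}dV_2\Big/\int e^{-ka}dV_2.
\]
Let $F_j$ be the union of two small closed discs around $0$ and $\infty$. Choose these sets decreasing to $\{0,\infty\}$, so that the normalized area measure $\mu_j$ of $F_j$ tends to $\delta_0$ for even $j$ and to $\delta_\infty$ for odd $j$. Let $a_j\geq0$ be smooth with zero set $F_j$.

We construct $a=\sum\varepsilon_ja_j$ with $\varepsilon_j>0$ inductively. As $k\to\infty$, the measure $\Gamma_k(\sum_{i\leq j}\varepsilon_ia_i)$ tends to $\mu_j$. Choose $k_j\geq j$ for which it is within $1/j$ of $\mu_j$ in total variation. Then take the later $\varepsilon_i$ so small that $k_j\sum_{i>j}\varepsilon_i\sup a_i\leq1/j$ and the series converges in $C^\infty$. The sequence $\Gamma_{k_j}(a)$ accumulates at both $\delta_0$ and $\delta_\infty$. So $k^{-1}B_k\,dV$ has no weak limit.
\end{exam}

\section{Expansion of the Bergman kernels}\label{sec:exp}

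Let $A$ be a line bundle with a smooth positively curved weight $w$ on a compact $n$-dimensional manifold with a smooth volume form. Let $S_j$ be the Bergman function of $H^0(A^j)$. Let $s_{j,x}$ be the normalized reproducing kernel at $x$, so that $\norm{s_{j,x}}=1$ and $\abs{s_{j,x}(x)}^2e^{-jw(x)}=S_j(x)$.

We use the Tian--Catlin--Zelditch theorem in the form given in \cite[Section 4.1]{MM07}. The function $S_j$ has a uniform asymptotic expansion in descending powers of $j$, whose coefficients are determined locally by $w$ and the volume form. Also, $\abs{s_{j,x}}^2e^{-jw}=O(j^{-\infty})$ uniformly outside a ball of any fixed radius around $x$. The following standard consequence says that $S_j$ can be computed locally.

\begin{lem}\label{local}
Let $S_j^U$ be the Bergman function of the square integrable holomorphic sections of $A^j$ over an open set $U$. Then $S_j^U=S_j+O(j^{-\infty})$ locally uniformly on $U$.
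\end{lem}

\begin{proof}
Clearly $S_j\leq S_j^U$. Let $x$ range over a compact subset of $U$. Choose $\eta,\chi\in C_c^\infty(U,[0,1])$ with $\eta=1$ on a neighborhood $U'$ of this compact set, and $\chi=1$ near the support of $\eta$. Let $h$ be holomorphic on $U$ with norm one.

Solve $\bar\partial v=\bar\partial(\chi h)$ with the weight $jw-\sqrt j\,\eta$. For the weight $jw$, the norm of $v$ is then $O(1)$, and its norm on $U'$ is $O(e^{-\sqrt j/2})$. Hence $\langle v,s_{j,x}\rangle=O(j^{-\infty})$. Since $v$ is holomorphic on $U'$, \eqref{mean} also gives $\abs{v(x)}^2e^{-jw(x)}=O(j^{-\infty})$. The reproducing property for $\chi h-v$ yields
\[
\abs{h(x)}e^{-jw(x)/2}\leq S_j(x)^{1/2}\abs{\langle\chi h,s_{j,x}\rangle}+O(j^{-\infty})\leq S_j(x)^{1/2}+O(j^{-\infty}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Since $W$ is birational we can identify $X^\circ$ with $Y^\circ$ and take $dV_Y=dV$. Then $\psi=\phi$ is smooth, $I_k=1$ and $b_k=B_k$.

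Let $y_0\in G_A$. Fix a smooth function $\eta\geq0$ on $\C^n$ which vanishes for $\abs z\leq1/2$ and equals one for $\abs z\geq1$. For some $\delta>0$ and all small $r$, the function $q:=\psi-\delta r^2\eta(z/r)$ is strictly psh near $\{\abs z\leq r\}$. Since $u=\psi+o(\abs z^2)$, we have $q<u$ on $\{\abs z=r\}$ if $r$ is small. Lemma \ref{glue} gives a smooth positively curved weight $w\leq\psi$ of $A$ which equals $\psi$ near $y_0$.

Let $U$ be a small ball around $y_0$ such that $w=\psi$ on $\overline U$ and no $c_i$ vanishes there. Let $B_k^U$ be the Bergman function of the holomorphic functions on $U$ for the measure $e^{-k\psi}dV$. Then $B_k\leq B_k^U$.

In suitable coordinates, $\psi-2\re p-\log(1+\abs z^2)=O(\abs z^3)$. Cut this difference off at a small scale and shrink $U$. Then $\psi-2\re p$ is the restriction to $U$ of a smooth positively curved weight of $\mathcal{O}_{\mathbb{P}^n}(1)$. By Lemma \ref{local} on $\mathbb{P}^n$, the function $B_k^U$ has the expansion stated in (2).

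Next apply Lemma \ref{local} to $(Z,NA,Nw)$, with a smooth volume form that equals $\gamma\,dV$ on $U$, where $\gamma=\abs{c_i}^2e^{-k_i\psi}$. Let $k=k_i+jN$. Multiplication by $c_i$ identifies the two Hilbert spaces on $U$, so
\[
B_k^U=\gamma S_j^U=\gamma S_j+O(k^{-\infty}).
\]
For $x$ in a compact subset of $U$, consider $c_is_{j,x}\in V_k$. The contribution of $U$ to its squared norm is at most one. The contribution of the complement is $O(k^{-\infty})$, since $w\leq\psi$ and $\gamma$ is bounded. Therefore $B_k(x)\geq\gamma(x)S_j(x)-O(k^{-\infty})$. We conclude that $B_k=B_k^U+O(k^{-\infty})$ locally uniformly on $U$.

Let $\Omega$ be the union of these balls for all $y_0\in G$. Then (2) holds and $dd^c\varphi>0$ on $\Omega$. By \eqref{decay} we have $G\subset\Omega\subset D$. So \eqref{measures} gives (1), and Theorem \ref{main} gives (3).
\end{proof}

\section{Regularity of the equilibrium metric}\label{sec:reg}

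\begin{proof}[Proof of Theorem \ref{regularity} (1)]
The idea is to lower $P_W\varphi$ along a sequence of algebraic hypersurfaces, while keeping it large on their transcendental limit.

\emph{The series.} As $L$ is big, there are $m\geq1$ and $s_0,\dots,s_n\in H^0(X,L^m)$ such that the quotients
\[
x=s_1/s_0,\qquad y=s_2/s_0,\qquad z'=(s_3/s_0,\dots,s_n/s_0)
\]
are coordinates centered at a point where $s_0\neq0$. Fix a closed polydisc $\Delta$ in this chart, and trivialize $L$ over it by an $m$-th root of $s_0$. For $j\geq1$ put
\[
h_j(x):=\sum_{i=1}^j\frac{x^i}{i!},\qquad g_j:=y-h_j(x),\qquad N_j:=2^{j+1}(j+1).
\]
Note that $\sum_j(j+1)/N_j=1/2$. Expanding germs at the origin in the coordinates $(x,g_j,z')$, define valuations
\[
v_j\Big(\sum a_{\alpha\beta}(z')x^\alpha g_j^\beta\Big):=\min\{\alpha+N_j\beta\mid a_{\alpha\beta}\not\equiv0\}.
\]
With $\theta:=1/(2m)$, set
\[
W_k:=\{\sigma\in H^0(X,L^k)\mid v_j(\sigma)\geq\theta k\text{ for all }j\geq1\}.
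\]
This is a graded linear series. It contains $s_1^aH^0(X,L^{k-ma})$ for $a=\lceil\theta k\rceil$, and $k-ma\geq k/2-m$. Hence it is birational. Now fix $\varphi$. The constants below may depend on $\varphi$, but not on $j$ or $J$.

\emph{An upper bound.} Choose $0<r<1$ so that the polydiscs $\Delta_j$ of radius $r$ in the coordinates $(x,g_j,z')$ all lie in $\Delta$. Let $\sigma\in W_k$ with $\abs\sigma^2\leq e^{k\varphi}$, so that $\abs\sigma^2\leq e^{kC}$ on $\Delta$. At a point of $\Delta_j$ put
\[
t:=\max\big(\abs x/r,(\abs{g_j}/r)^{1/N_j}\big),
\]
and assume $t>0$. The function $\zeta\mapsto\sigma(\zeta x/t,(\zeta/t)^{N_j}g_j,z')$ on the unit disc vanishes to order at least $\theta k$ at $0$. The Schwarz lemma at $\zeta=t$ gives $\abs\sigma^2\leq e^{kC}t^{2\theta k}$. Since $t$ is continuous, it follows that $P_W\varphi\leq C+\theta\log t^2$ on $\Delta_j$. In particular,
\begin{equation}\label{dip}
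P_W\varphi(x,h_j(x),z')\leq\theta\log\abs x^2+C_1\qquad(0<\abs x<r,\ \abs{z'}<r).
\end{equation}

\emph{A lower bound.} The product $\sigma_j:=s_0^jg_j$ is a holomorphic section of $L^{mj}$. If $\Lambda$ bounds the sup-norms of $s_0,s_1,s_2$, then $\sigma_j$ has sup-norm at most $e\Lambda^j$. For $J\geq1$ consider the formal product
\[
t_J:=s_0^{e_J}\,\sigma_J^{\theta/(J+1)}\prod_{j\leq J}\sigma_j^{\theta/N_j},
\]
where the rational number $e_J$ is chosen to make the total degree one. We have $e_J>0$, since the other factors have total degree at most $3/4$. For sufficiently divisible $k$ the power $t_J^k$ is a section of $L^k$, and $\abs{t_J}^2e^{-\varphi}\leq C$ on $X$.

For $j\leq J$ we have $v_j(\sigma_j)=N_j$. For $j>J$ we have $v_j(\sigma_J)=J+1$, because $g_J=g_j+x^{J+1}/(J+1)!+\cdots$. So $t_J^k\in W_k$. Consequently, on $\Delta$,
\[
P_W\varphi\geq\frac{\theta}{J+1}\log\abs{g_J}^2+\theta\sum_{j\leq J}\frac{\log\abs{g_j}^2}{N_j}-C.
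\]
Off the hypersurface $H:=\{y=e^x-1\}$, the first term tends to zero as $J\to\infty$. We get
\begin{equation}\label{potential}
P_W\varphi\geq\theta\sum_{j\geq1}\frac{\log\abs{g_j}^2}{N_j}-C
\end{equation}
off $H$. Both sides are psh, so \eqref{potential} holds on $H$ as well. For $\abs x\leq1$ we have on $H$
\[
\abs{g_j}=\Big\lvert\sum_{i>j}\frac{x^i}{i!}\Big\rvert\geq\frac{\abs x^{j+1}}{2\,(j+1)!}.
\]
Since $\sum_jN_j^{-1}\log(j+1)!<\infty$, it follows that
\begin{equation}\label{high}
P_W\varphi(x,e^x-1,z')\geq\frac\theta2\log\abs x^2-C_2.
\end{equation}

\emph{Discontinuity.} For small $x\neq0$ the right side of \eqref{high} is larger than that of \eqref{dip}. As $h_j(x)\to e^x-1$, the weight $P_W\varphi$ is discontinuous at every point of a non-empty open subset of $H$.

This subset is Zariski dense. Indeed, the functions $x,y,z'$ form a transcendence basis of $\C(X)$, so on any proper subvariety of $X$ they satisfy a non-trivial polynomial relation. No such relation holds on an open subset of $H$, because $e^x$ is transcendental over $\C(x,z')$.
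\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity} (2)]
If $n=1$, Theorem \ref{main} gives $dd^cP_W\varphi=\one_{D}\,dd^c\varphi$ on $X^\circ$. So $P_W\varphi$ solves the classical obstacle problem with a smooth obstacle there. Such solutions are locally $C^{1,1}$ by Frehse's theorem \cite{Fre72}.

Suppose that $W$ is finitely generated and birational. Choose $m$ such that $W_m$ gives a birational map and generates $\bigoplus_jW_{mj}$. On a resolution $\pi\colon X'\to X$ of its base ideal, write $\pi^*L^m=M\otimes\mathcal{O}(F)$, with canonical section $s_F$. Put $\xi:=m\pi^*\varphi-\log\abs{s_F}^2$, and let $u$ be the envelope of the psh weights of $M$ below $\xi$.

Fix a smooth weight $\xi_0$ of $M$. All psh weights below $\xi$ are below $\xi_0+C$ for one constant $C$, and $\xi-\xi_0\to+\infty$ along $F$. So they are exactly the psh weights below a regularized minimum of $\xi$ and $\xi_0+C'$, for large $C'$. This minimum is a smooth weight. By \cite[Theorems 1.1 and 1.4]{Ber09}, $u$ is locally $C^{1,1}$ off the augmented base locus of $M$. By the same theorems and \eqref{mean}, $u$ is the regularized supremum of the weights $j^{-1}\log\abs t^2$, where $t\in H^0(X',M^j)$ and $\abs t^2\leq e^{j\xi}$.

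It remains to show that $m\pi^*P_W\varphi=u+\log\abs{s_F}^2$. If $\sigma\in W_k$, then $\pi^*\sigma^m\in s_F^kH^0(X',M^k)$, which gives $\leq$. Conversely, the proof of Proposition \ref{ample} gives a non-zero homogeneous $c\in W$ with $c\,s_F^jH^0(X',M^j)\subset W$ for all $j$. We normalize $c$ to have sup-norm one. For $t$ as above, each $c\,(s_F^jt)^i$ belongs to $W$ and has sup-norm at most one. Letting $i\to\infty$ gives $\geq$ off $\{c=0\}$, hence everywhere.
\end{proof}

\begin{rem}
The discontinuities in Theorem \ref{regularity} (1) necessarily form a pluripolar set. The supremum defining $P_W\varphi$ is lower semicontinuous, and it equals its upper regularization outside a pluripolar set. At every point of equality, $P_W\varphi$ is continuous.
\end{rem}

\begin{thebibliography}{DMM94}

\bibitem[Ber09]{Ber09} R. Berman, \emph{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. \textbf{131} (2009); numbering as in arXiv:0710.4375.

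\bibitem[Ber19]{Ber19} R. Berman, \emph{From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. \textbf{291} (2019); arXiv:1307.3008.

\bibitem[CJ19]{CJ19} C.-W. Chang and S.-Y. Jow, \emph{Asymptotic constructions and invariants of graded linear series}, arXiv:1903.05967.

\bibitem[CI17]{CI17} H. Chen and H. Ikoma, \emph{On subfiniteness of graded linear series}, arXiv:1708.00638.

\bibitem[CLR00]{CLR00} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. \textbf{44} (2000).

\bibitem[DR16]{DR16} T. Darvas and Y. Rubinstein, \emph{Kiselman's principle, the Dirichlet problem for the Monge--Amp\`ere equation, and rooftop obstacle problems}, J. Math. Soc. Japan \textbf{68} (2016).

\bibitem[DX24]{DX24} T. Darvas and M. Xia, \emph{The volume of pseudoeffective line bundles and partial equilibrium}, Geom. Topol. \textbf{28} (2024).

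\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DT21]{DT21} E. Di Nezza and S. Trapani, \emph{Monge--Amp\`ere measures on contact sets}, Math. Res. Lett. \textbf{28} (2021).

\bibitem[vdD98]{vdD98} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.

\bibitem[DMM94]{DMM94} L. van den Dries, A. Macintyre and D. Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. \textbf{140} (1994).

\bibitem[Fin26]{Fin26} S. Finski, \emph{Kodaira--Iitaka dimension and multiplicity: an analytic perspective}, arXiv:2603.22194.

\bibitem[Fre72]{Fre72} J. Frehse, \emph{On the regularity of the solution of a second order variational inequality}, Boll. Un. Mat. Ital. (4) \textbf{6} (1972).

\bibitem[GZ17]{GZ17} V. Guedj and A. Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Math. 26, 2017.

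\bibitem[His12]{His12} T. Hisamoto, \emph{Restricted Bergman kernel asymptotics}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem[His13]{His13} T. Hisamoto, \emph{On the volume of graded linear series and Monge--Amp\`ere mass}, Math. Z. \textbf{275} (2013); arXiv:1201.4236.

\bibitem[Jow10]{Jow10} S.-Y. Jow, \emph{Okounkov bodies and restricted volumes along very general curves}, Adv. Math. \textbf{223} (2010).

\bibitem[KK12]{KK12} K. Kaveh and A. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012).

\bibitem[LM09]{LM09} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem[MM07]{MM07} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progr. Math. 254, Birkh\"auser, 2007.

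\bibitem[RWN17]{RWN17} J. Ross and D. Witt Nystr\"om, \emph{Envelopes of positive metrics with prescribed singularities}, Ann. Fac. Sci. Toulouse Math. \textbf{26} (2017); arXiv:1210.2220.

\bibitem[YC04]{YC04} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
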